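\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\eps}{\epsilon}
\newcommand{\Mp}{M_{\rm pl}}
\newcommand{\Pg}{\mathcal{P}_\gamma}
\newcommand{\Pz}{\mathcal{P}_\zeta}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\title{Hidden Sectors Shift the Tensor Tilt by $c-a$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loops of a large conformal hidden sector have been argued to blueshift primordial tensor modes by an amount set by the central charge $c$. We derive the single-field consistency relation for a general unitary hidden sector, which may be interacting and need not be conformal. At leading order in slow roll and in $1/N$, and to all orders in $NH^2/\Mp^2$, it reads $n_t+r/8=\frac14\eps\,\Pg\,[c(H)-a(H)]$. The functions $c(H)$ and $a(H)$ are finite and scheme independent, and equal the two Weyl anomalies at a fixed point. The Euler term is of the same order as the known term and can reverse its sign. Gauge fields and copies of the Standard Model redshift the tilt, while sectors with $a=c$ preserve $n_t=-r/8$ at any size. We obtain $c(H)-a(H)$ in closed form for massive scalars and fermions. We also show that no CFT can make $n_t$ positive unless the dressed metric propagator has an extra pole lighter than $2.2H$.
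\end{abstract}

\section{Introduction \label{sec:intro}}

Many extensions of the Standard Model contain sectors that reach us only through gravity, and in some proposals, such as $N$-Naturalness \cite{NN}, these sectors are enormous. Inflation offers a way to look for them. Every field runs in loops that correct the graviton propagator, and a large number $N$ of fields can offset the suppression by $H^2/\Mp^2$. The correction to the tensor amplitude is degenerate with the unknown Hubble scale $H$. The useful test is therefore the consistency relation $n_t=-r/8$, where
\beq
r=\frac{\Pg}{\Pz},\qquad n_t=\frac{d\log\Pg}{d\log k},
\eeq
and $\Pg$ and $\Pz$ are the tensor and curvature power spectra.

Del Rio, Durrer and Patil proposed this test for free fields \cite{dRDP}, building on \cite{SZ}. Baumgart, Heckman and Thomas \cite{BHT} extended it to every conformal field theory (CFT), and found
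\beq
n_t=-\frac r8\left(1-\frac{N_{\rm CFT}}{960}A_s\,r\right),\qquad N_{\rm CFT}=120\,c .
\label{eq:BHT}
\eeq
Here $A_s$ is $\Pz$ at the pivot scale, and the central charges are normalized by $\langle T^\mu_\mu\rangle=(c\,W^2-a\,E)/16\pi^2$, with $W$ the Weyl tensor and $E$ the Euler density. Since $c>0$, they concluded that all CFTs blueshift the tilt, and that a limit $n_t<0.2$ would bound $N_{\rm CFT}$.

Much is known about the tensor amplitude in exact de Sitter space (dS). For conformal matter there is the one-loop correlator \cite{FRV}, as well as the resummed propagator and its poles \cite{HHR,GKNN}. The finite part of the scalar loop has been computed for massless fields \cite{BGR} and recently for minimally coupled fields of any mass \cite{FS}. Trace anomalies are known to correct the inflationary background and the amplitudes \cite{BdVS}. The closest results on the consistency relation come from braneworlds, where it survives if the bulk obeys Einstein's equations \cite{HL} and fails with a bulk Gauss-Bonnet term \cite{DLMS}. The first of these facts conflicts with equation \eqref{eq:BHT}, because that braneworld is dual to gravity coupled to a CFT. We do not know of an earlier formula that covers general sectors or resolves this conflict.

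In this paper we derive one. For a general unitary hidden sector, under the assumptions listed in section \ref{sec:int}, we find
\beq
\boxed{\;n_t+\frac r8=\frac{\eps\,\Pg}{4}\,\big[c(H)-a(H)\big]\;}
\label{eq:main}
\eeq
with $\eps=-\dot H/H^2$. This holds at leading order in slow roll and in $1/N$, and to all orders in $NH^2/\Mp^2$. The functions $c(H)$ and $a(H)$ are built from the one- and two-point functions of the hidden stress tensor in dS. They do not depend on the gravitational counterterms, and they add over decoupled sectors. For a CFT they equal $c$ and $a$, and equation \eqref{eq:main} becomes
\beq
n_t=-\frac r8\;\frac{4\pi^2\Mp^2-c\,H^2}{4\pi^2\Mp^2-a\,H^2}\,.
\label{eq:cft}
\eeq

We confirm the graviton loop of \cite{BHT}. The difference from equation \eqref{eq:BHT} comes from the relation $r=16\eps$, used in both \cite{dRDP} and \cite{BHT}, which the hidden vacuum energy corrects at the same order. To first order the effect is to replace $c$ by $c-a$ in equation \eqref{eq:BHT}, and this combination takes both signs.

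Equation \eqref{eq:main} also answers the questions about non-conformal matter raised in \cite{BHT}. A massless scalar gives the same shift for every curvature coupling $\xi>0$, so the narrow blueshifting window around $\xi=1/6$ found there is absent from the consistency relation. For massive scalars and Dirac fermions we give the shift in closed form, from the light limit to decoupling.

Section \ref{sec:int} determines the linear response of a hidden sector to the metric. Section \ref{sec:spectra} sums the loops and derives equation \eqref{eq:main}. In section \ref{sec:examples} we evaluate it for CFTs and massive fields, and test it against independent calculations. Section \ref{sec:pheno} bounds the size of the effect, and section \ref{sec:disc} discusses the limits of the analysis. The massive loops are computed in the Appendix.

\section{Hidden Sector/Gravity Interactions \label{sec:int}}

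We use signature $(-+++)$ and the action
\beq
I=\int d^4x\sqrt{-g}\left[\frac{\Mp^2}{2}R-\frac12(\partial\varphi)^2-V(\varphi)\right]+I_{\rm hid}.
\eeq
The hidden action does not contain the inflaton $\varphi$. It includes the counterterms $R^2$ and $W^2$ with arbitrary constant coefficients, and $T_{\mu\nu}$ is its renormalized stress tensor. We make three assumptions.
\begin{enumerate}
\item[(A)] $N$ is large, with $NH^2/\Mp^2$ fixed. We drop graviton and inflaton loops and treat the hidden sector exactly.
\item[(B)] The hidden sector has a dS-invariant vacuum that depends smoothly on $H$. The connected correlator $\langle TT\rangle$ has a K\"all\'en-Lehmann decomposition \cite{LPSS}, meaning that it is a positive superposition of free Bunch-Davies correlators of squared mass $sH^2$. The values of $s$ are bounded away from the unitarity limits, $s=2$ for spin two \cite{Higuchi} and $s=0$ for spin zero. At large momentum $p$ the correlator grows as $p^4$, up to logarithms.
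\item[(C)] Inflation is adiabatic and has a single clock. Thus $H$, $\dot\varphi$ and the response functions below change little over an e-fold, or over the relaxation time of the hidden sector. Any extra poles of the dressed metric propagator either describe decaying modes or lie above the cutoff and are discarded.
\end{enumerate}

Take $V$ constant for now, so that $ds^2=\Omega^2(-d\eta^2+d\mathbf x^2)$ with $\Omega=-1/H\eta=e^{Ht}$. Symmetry gives $\langle T_{\mu\nu}\rangle=-\rho(H)g_{\mu\nu}$. The field equation is
\beq
\cE_{\mu\nu}\equiv\Mp^2G_{\mu\nu}+Vg_{\mu\nu}-\langle T_{\mu\nu}\rangle=0 .
\eeq
Its linearization $\delta\cE_{\mu\nu}$ is gauge invariant and conserved. It contains both the $\langle TT\rangle$ diagram and the two-graviton contact vertex.

We write
\beq
S_0=\frac{8\pi^2\Mp^2}{H^2},\qquad \hat z=-\frac{\Box}{H^2}=\eta^2\partial_\eta^2-2\eta\,\partial_\eta-\eta^2\nabla^2,
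\eeq
and $\cG_{\mu\nu}[h]=\delta(G_{\mu\nu}+3H^2g_{\mu\nu})$ for a perturbation $h_{\mu\nu}$. We need two kinds of perturbation, a transverse traceless $\gamma_{ij}$ and a conformal mode $\omega$:
\begin{align}
h_{ij}=\Omega^2\gamma_{ij}:&\qquad \cG^i{}_j=\tfrac12H^2\hat z\,\gamma_{ij},\nn\\
h_{\mu\nu}=2\omega g_{\mu\nu}:&\qquad \cG_{\mu\nu}=-2\cD_{\mu\nu}\omega,\qquad
\cD_{\mu\nu}\equiv\nabla_\mu\nabla_\nu-g_{\mu\nu}(\Box+3H^2).
\end{align}
Define the retarded response functions $F_2$ and $F_0$ by
\beq
\delta\cE^i{}_j=\frac{H^4}{16\pi^2}\,\hat zF_2(\hat z)\,\gamma_{ij},\qquad
\delta\cE_{\mu\nu}=-\frac{H^2}{4\pi^2}\,\cD_{\mu\nu}F_0(\hat z)\,\omega .
\label{eq:Fdef}
\eeq
In Einstein gravity $F_2=F_0=S_0$. We now show that in general
\beq
F_2(z)=F_*+(z+2)\,w(z),\qquad F_0(z)=F_*+(z-4)\,f(z),
\label{eq:ward}
\eeq
with the \emph{same} constant $F_*$ in both channels, and
\beq
w(z)=w_0+\int d\lambda_2(s)\,\frac{z}{s(s+z)},\qquad
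f(z)=f_0-\int d\lambda_0(s)\,\frac{z}{s(s+z)} .
\label{eq:KL}
\eeq
The measures $\lambda_2$ and $\lambda_0$ are positive. They and the constants $F_*,w_0,f_0$ depend on $H$.\footnote{The split of $\langle TT\rangle$ into spin-two and spin-zero parts at constant curvature is studied in \cite{OS,Loparco}. The form \eqref{eq:ward} is familiar from curvature-squared actions with form factors \cite{BKM}.}

Conservation of $T_{\mu\nu}$ removes spin one from the decomposition in (B), and forces a scalar $\chi$ to appear as $\cD_{\mu\nu}\chi$. Away from coincident points the response is the commutator of two stress tensors. It is therefore a sum of spin-two and spin-zero exchanges, plus a local remainder. We verify equation \eqref{eq:ward} for each of the three.

\emph{Spin two.} A gauge-invariant exchange is obtained by coupling a Fierz-Pauli field through $\chi^{\mu\nu}\cG_{\mu\nu}[h]$. With a convenient positive normalization,
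\beq
\cG_{\mu\nu}[\chi]+\frac{sH^2}{2}\left(\chi_{\mu\nu}-g_{\mu\nu}\chi^\alpha_\alpha\right)=\cG_{\mu\nu}[h],\qquad
\delta\cE_{\mu\nu}=-\frac{H^2}{8\pi^2}\,\frac{s-2}{s}\,\cG_{\mu\nu}[\chi].
\eeq
For a tensor mode the solution is $\chi^i{}_j=\hat z(\hat z+s)^{-1}\gamma_{ij}$. For a conformal mode it is
\beq
\chi_{\mu\nu}=-\frac{4}{(s-2)H^2}\left(\nabla_\mu\nabla_\nu+H^2g_{\mu\nu}\right)\omega ,
\eeq
as one checks using $\cG[\nabla\nabla\omega]=0$. These solutions give
\beq
F_2=\frac2s-\frac{z+2}{z+s},\qquad F_0=\frac2s .
\eeq

\emph{Spin zero.} Couple a scalar through $\chi\,\delta R$. Since $\delta R$ vanishes for a tensor mode and equals $6H^2(\hat z-4)\omega$ for a conformal mode, we get $F_2=0$ and $F_0=(z-4)/(z+s)$, up to a positive factor.

Both exchanges have the form \eqref{eq:ward}. Local Einstein, $W^2$ and $(\delta R)^2$ terms add constants to $F_*$, $w$ and $f$ respectively. We use them to subtract the terms of order $1/s$ from each exchange. This gives the integrands in equation \eqref{eq:KL}, and the growth condition in (B) makes the integrals converge.

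\emph{Local remainder.} What is left is a dS-invariant, gauge-invariant, conserved differential operator of at most fourth order. On tensor modes it is a polynomial in $\hat z$, which is divisible by $\hat z$ because a constant $\gamma_{ij}$ is pure gauge. On conformal modes conservation makes it $\cD_{\mu\nu}$ times a polynomial. Its $F_2$ and $F_0$ are thus linear, and it remains to show that $F_2(-2)=F_0(4)$.

For this we use the partially massless gauge mode \cite{DN}. Take $\gamma_{ij}=\eta\,e_{ij}$ with $e_{ij}$ constant and traceless, so that $\hat z=-2$. Direct differentiation gives
\beq
h_{\mu\nu}=\mathcal L_\xi g_{\mu\nu}+2\omega g_{\mu\nu},\qquad
\xi^i=\tfrac12\eta\,e_{ij}x^j,\quad \xi^\eta=\tfrac14e_{ij}x^ix^j,\quad \omega=\frac{e_{ij}x^ix^j}{4\eta},
\eeq
and this $\omega$ has $\hat z=4$. A local gauge-invariant operator acts identically on the two descriptions. Since $\cG[h]\neq0$, we conclude that $F_2(-2)=F_0(4)$. This establishes equations \eqref{eq:ward} and \eqref{eq:KL}.

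\section{Tensor \& Curvature Spectra \label{sec:spectra}}

We will see that the two spectra are controlled by the two numbers
\beq
Z\equiv F_2(0)=F_*+2w_0,\qquad Y\equiv F_0(0)=F_*-4f_0 .
\label{eq:ZY}
\eeq
We work on the branch connected to Einstein gravity, where both are positive.

\subsection{Tensor Spectrum}

At large $N$ the in-in graviton propagator is a sum of chains of self-energy insertions. The helicity-two modes of a Fierz-Pauli field obey the equation of a scalar of the same mass. By (B), the self-energy on the in-in contour is therefore obtained from equation \eqref{eq:KL} by replacing $1/(s+z)$ with the contour-ordered Bunch-Davies propagator $D_s=(\hat z+s)^{-1}$. The local terms are the same as in the retarded response.

All the $D_s$ decay at both ends of the contour, so Green's identity gives
\beq
D_sD_{s'}=\frac{D_s-D_{s'}}{s'-s}.
\eeq
Convolutions along a chain thus reduce to products of functions of $z$, as they do on the sphere \cite{MM}. Up to a common normalization, the chain with $n$ insertions is $K_n(\hat z)$, where
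\beq
K_n(z)=\frac{1}{S_0\,z}\left(1-\frac{F_2(z)}{S_0}\right)^{n}.
\eeq
This function is polynomially bounded at infinity, has a simple pole at $z=0$, and is otherwise analytic away from $z\le-2$. Apply Cauchy's formula with enough subtractions. The subtraction terms are contact terms, and the Wightman function is
\beq
\frac1{S_0}\left(1-\frac Z{S_0}\right)^nD_0+\int_C\frac{ds}{2\pi i}\,K_n(-s)\,D_s ,
\label{eq:chain}
\eeq
where $C$ surrounds $[2,\infty)$ at a small fixed distance.

The Wightman part of $D_s$ is proportional to $(\eta\eta')^{3/2}H^{(1)}_\nu(-k\eta)H^{(2)}_\nu(-k\eta')$, with $\nu^2=9/4-s$. Smear each time smoothly over an e-fold. Any power of $s$ can then be traded for $-\hat z$ acting on the smearing function, so the integral converges absolutely and uniformly at late times. On $C$ we have $|{\rm Re}\,\nu|<1$, and $k^3D_s$ vanishes as $k\eta\to0$ like $|k\eta|^{3-2|{\rm Re}\,\nu|}$. Only the first term of equation \eqref{eq:chain} survives.

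The tree-level spectrum is $2H^2/\pi^2\Mp^2=16/S_0$, so the sum over $n$ gives
\beq
\Pg=\frac{16}{Z}.
\label{eq:Pg}
\eeq
The series converges for $|Z-S_0|<S_0$. Its sum is the residue of the dressed propagator $1/zF_2(z)$ at the massless pole, which continues the result to other values of $Z$.

A constant $\gamma_{ij}$ is a rescaling of coordinates, so it solves the corrected equations for any expansion history. Under (C), each mode freezes with the dS amplitude appropriate to its horizon exit. Equation \eqref{eq:Pg} then holds with $H=H_k$, the Hubble scale at that time, up to relative corrections of first order in slow roll. This is the usual slow-roll step, also taken in \cite{dRDP,BHT}. Since $d\log H_k/d\log k=-\eps$,
\beq
n_t=\eps\,\frac{H\partial_HZ}{Z}.
\label{eq:nt}
\eeq

\subsection{Curvature Spectrum}

The inflaton fluctuation mixes with the metric only through terms proportional to $\dot\varphi$ or $V'$. At zeroth order in slow roll it is a free massless field with spectrum $(H/2\pi)^2$, whatever the hidden sector. The curvature perturbation is $-H\delta\varphi/\dot\varphi$ plus a metric perturbation that stays finite as $\dot\varphi\to0$. Its conservation outside the horizon follows from energy conservation and does not use the gravitational field equations \cite{WMLL}. At leading order we therefore have, as in braneworld inflation \cite{MWBH},
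\beq
\Pz=\frac{H^4}{4\pi^2\dot\varphi^2}.
\eeq

The hidden sector enters when we trade $\dot\varphi$ for $\eps$. At leading order the Friedmann equation is $3\Mp^2H^2-\rho(H)=V$. Differentiating it and using $\dot V=-3H\dot\varphi^2$ gives
\beq
\dot\varphi^2=2\eps H^2\left(\Mp^2-\frac13\frac{d\rho}{dH^2}\right).
\eeq
The relative correction is of order $NH^2/\Mp^2$, with no slow-roll suppression.

The same combination appears in $F_0(0)$. A constant $\omega$ maps dS to dS with $\delta H=-\omega H$, under which $\cE^\mu{}_\nu=(V+\rho-3\Mp^2H^2)\delta^\mu_\nu$ changes by $(6\Mp^2H^2-H\partial_H\rho)\,\omega\,\delta^\mu_\nu$. Comparing with equation \eqref{eq:Fdef}, we find
\beq
Y=S_0-\frac{8\pi^2}{3H^2}\frac{d\rho}{dH^2},\qquad \Pz=\frac1{\eps Y},\qquad r=16\eps\,\frac YZ .
\label{eq:Y}
\eeq

\subsection{Consistency Relation}

Equations \eqref{eq:nt} and \eqref{eq:Y} combine to give
\beq
n_t+\frac r8=\frac{\eps}{Z}\left(H\partial_HZ+2Y\right).
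\label{eq:combo}
\eeq
Because the two channels share $F_*$, we have $Z=Y+4f_0+2w_0$. Equation \eqref{eq:Y} also gives $(H\partial_H+2)Y=-\frac{16\pi^2}{3}\,d^2\rho/d(H^2)^2$. Hence
\beq
H\partial_HZ+2Y=4\big[c(H)-a(H)\big],
\label{eq:key}
\eeq
where we define
\beq
c(H)\equiv\frac12H\partial_Hw_0,\qquad
a(H)\equiv\frac{4\pi^2}{3}\frac{d^2\rho}{d(H^2)^2}-H\partial_Hf_0 .
\label{eq:cadef}
\eeq
Inserting equation \eqref{eq:key} and $Z=16/\Pg$ into equation \eqref{eq:combo} yields our main result \eqref{eq:main}. An equivalent form is
\beq
n_t=-\frac r8\left(1-2\,\frac{c(H)-a(H)}{Y}\right).
\label{eq:ratio}
\eeq

A change of scheme shifts the coefficients of $1$, $R$, $R^2$ and $W^2$ in the action. This adds a linear function of $H^2$ to $\rho$, and adds $H$-independent constants to $f_0$ and $w_0$. None of these survives in equation \eqref{eq:cadef}. Thus $c(H)$ and $a(H)$ are separately finite and scheme independent. They are linear in the hidden effective action, so they add over decoupled sectors.

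\section{CFT, Scalar \& Fermion Corrections \label{sec:examples}}

\subsection{Conformal Sectors \label{subsec:cft}}

In dS the Weyl tensor vanishes and $E=24H^4$, so the anomaly fixes
\beq
\rho=\frac{3aH^4}{8\pi^2},\qquad Y=S_0-2a .
\eeq
The trace of $T_{\mu\nu}$ has no correlator at separated points, so $\lambda_0=0$. There is no $R^2$ anomaly, so $f=f_0$ is independent of $H$. It follows that $a(H)=a$.

For the tensor channel, begin with the flat-space response to a homogeneous mode. It is fixed by $\langle TT\rangle$ to be $\frac{c}{8\pi^2}\partial_\eta^2\log(\partial_\eta/\mu)\,\partial_\eta^2\gamma_{ij}$, where the logarithm is retarded and $\mu$ absorbs the $W^2$ coupling. Rescaling the metric by $\Omega^2$ adds the local anomaly action \cite{Riegert}. Its Weyl part replaces $\mu$ by $\mu\Omega$. Its Euler part has second-order field equations and contributes only to $F_*$. The four-derivative response is therefore
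\beq
\delta\cE^i{}_j\supset\frac{c}{8\pi^2\Omega^4}\,\partial_\eta^2\log\!\left(\frac{\partial_\eta}{\mu\Omega}\right)\partial_\eta^2\gamma_{ij}.
\eeq

Evaluate this on $\gamma_{ij}\propto(-\eta)^{-l}$, for which $z=l(l+3)$. Differentiating the identity $\partial_\eta^q(-\eta)^{-n}=\frac{\Gamma(n+q)}{\Gamma(n)}(-\eta)^{-n-q}$ at $q=0$ shows that $\log\partial_\eta$ multiplies $(-\eta)^{-n}$ by $\psi(n)-\log(-\eta)$, with $\psi$ the digamma function. Here $n=l+2$, and $l(l+1)(l+2)(l+3)=z(z+2)$. We obtain
\beq
w(z)=2c\left[\psi\!\left(\tfrac12+\sqrt{z+\tfrac94}\right)+\log\frac H\mu\right],\qquad
d\lambda_2=c\,\tanh\!\left(\pi\sqrt{s-\tfrac94}\right)ds ,
\label{eq:wcft}
\eeq
where the measure, supported on $s>9/4$, is read off from the discontinuity. This is the known CFT kernel \cite{HHR,GKNN}. It gives $c(H)=c$, and equation \eqref{eq:ratio} reduces to equation \eqref{eq:cft}.

We can now make the comparison with \cite{BHT} precise. Choose the finite couplings so that $Z=S_0$ at the pivot value $H=H_*$. Then $Z=S_0+4c\log(H/H_*)$, or
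\beq
\Pg=\frac{2H_k^2}{\pi^2\Mp^2}\left[1+\frac{N_{\rm CFT}}{240\pi^2}\frac{H_k^2}{\Mp^2}\log\frac{H_k}{H_*}\right]^{-1}.
\eeq
With $\log(H_k/H_*)=-\eps\log(k/k_*)$, this is their resummed spectrum at leading order in slow roll. For the same couplings, however, $r=16\eps(1-2a/S_0)$. One can instead tune the couplings to restore $r=16\eps$, but then $Z=S_0-2a$ at the pivot and $a$ enters through equation \eqref{eq:nt}. Either choice leads to equation \eqref{eq:cft}.

\subsection{Massive Scalar \label{subsec:scalar}}

Consider a real scalar obeying $(\Box-m^2-\xi R)\phi=0$, with $m^2+12\xi H^2>0$. Set
\beq
y=\frac{m^2}{H^2},\qquad v=y+12\xi-2,\qquad
\Psi(v)=\sum_\pm\psi\!\left(\tfrac32\pm\sqrt{\tfrac14-v}\right),
\eeq
and $J(v)=v(v+2)\left[1+(\tfrac14-v)\Psi'(v)\right]$. Appendix \ref{app:scalar} gives
\beq
c(H)-a(H)=\frac1{180}+y\left[\frac7{240}-\frac v{48}+\left(\frac{v^2}{48}-\frac1{120}\right)\Psi'(v)-\frac{J'(v)}{60}\right].
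\label{eq:scalar}
\eeq

At $m=0$ this equals $1/180$ for every $\xi>0$. The two terms in equation \eqref{eq:key} do depend on $\xi$:
\beq
\tfrac14H\partial_H(Z-S_0)=\frac1{120}-3\left(\xi-\tfrac16\right)^2,\qquad
\tfrac12(S_0-Y)=\frac1{360}-3\left(\xi-\tfrac16\right)^2 .
\eeq
The first expression is $N(\xi)/120$, where $N(\xi)$ is the function whose zeros define the window in \cite{BHT}. Only the difference of the two expressions enters the consistency relation, and nothing happens to it at those zeros.

For a heavy field, and for a light field near minimal coupling, equation \eqref{eq:scalar} becomes
\beq
c(H)-a(H)\simeq
\begin{cases}
\left(\dfrac{\xi-1/6}{15}-\dfrac1{280}\right)\dfrac{H^2}{m^2}, & y\to\infty,\\[3mm]
\dfrac1{180}-\dfrac{m^2}{4(m^2+12\xi H^2)}, & y,\ \xi\to0^+ .
\end{cases}
\label{eq:limits}
\eeq
A light minimally coupled scalar therefore gives $-11/45$, a redshift. Assumption (C) requires $m^2+12\xi H^2\gg\eps H^2$, so this formula does not describe the point $m=\xi=0$.

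\subsection{Massive Fermion}

For a Dirac fermion, again set $y=m^2/H^2$, and define
\beq
\Psi_F(y)=2\,{\rm Re}\,\psi(1+i\sqrt y),\qquad X(y)=1-y\,\Psi_F'(y).
\eeq
Appendix \ref{app:fermion} gives
\beq
c(H)-a(H)=-\frac{11}{360}-\frac y{40}+\left(\frac1{20}+\frac y6+\frac{y^2}{12}\right)X+\frac y{30}\frac d{dy}\big[(y+1)(2y+3)X\big].
\label{eq:fermion}
\eeq
This equals $\frac1{20}-\frac{11}{360}=\frac7{360}$ at $m=0$, and approaches $-H^2/(126\,m^2)$ for $m\gg H$. A fermion thus blueshifts the tilt when it is light and redshifts it when it is heavy.

\subsection{Cross Checks}

\emph{Braneworlds.} Let the bulk have AdS radius $\ell$, gravitational coupling $\kappa_5$ and Gauss-Bonnet coupling $\alpha$, and put $\beta=4\alpha/\ell^2$ and $x=H\ell$. The five-dimensional calculation of \cite{DLMS}, in their equations (75) and (78), gives
\beq
-\frac{8n_t}{r}=\frac{1+\beta+\beta x^2}{1+\beta+2\beta x^2}=1-\frac{\beta x^2}{1+\beta}+O(x^4).
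\eeq
The Planck mass is $\Mp^2=\ell(1+\beta)/\kappa_5^2$. Counting both sides of the brane, the dual central charges are $c=2\pi^2\ell^3(1-\beta)/\kappa_5^2$ and $a=2\pi^2\ell^3(1-3\beta)/\kappa_5^2$ \cite{MS}. Therefore
\beq
\frac{(c-a)H^2}{4\pi^2\Mp^2}=\frac{\beta x^2}{1+\beta},
\eeq
in agreement with equation \eqref{eq:cft}. The comparison stops at this order because the brane also induces six-derivative operators. At $\beta=0$ we have $a=c$, which explains the unbroken relation found in \cite{HL}.

\emph{Direct in-in calculation.} Ref.~\cite{FS} evaluates the nested time integrals for a massive scalar with $\xi=0$. Our equation \eqref{eq:Tscalar}, combined with $\Pg=16/Z$, gives
\beq
\Delta\Pg=\frac{4}{15\pi^2\Mp^4}\,h\,\partial_hQ\big|_{h=H},
\eeq
where $Q(h)$ is the gradient expectation value defined in the Appendix and the prefactor is evaluated in four dimensions. This matches their equation (4.18). In particular, both have the pole $H^4(9-5y)/(120\pi^4\Mp^4\delta)$ in $4+\delta$ dimensions.

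\emph{Local actions.} For a gravitational Lagrangian $U(R)$ one has $Z=16\pi^2U'/H^2$ and $Y=16\pi^2(U'-RU'')/H^2$ at $R=12H^2$. Then $H\partial_HZ+2Y=0$. This is as it should be, since the theory has an Einstein frame.

\section{Phenomenology \label{sec:pheno}}

When the hidden-sector corrections are small we may set $\eps=r/16$ on the right of equation \eqref{eq:main}, which gives
\beq
n_t=-\frac r8\left(1-\frac{120\,[c(H)-a(H)]}{960}A_s\,r\right).
\eeq
Table \ref{tab} compares $120(c-a)$ with the $N_{\rm CFT}$ it replaces in equation \eqref{eq:BHT}. A null result cannot bound $c$ alone, since sectors with $a=c$ produce no shift. Copies of the Standard Model, treated as conformal, have $a>c$. Equation \eqref{eq:cft} then gives $n_t<-r/8$ on the whole branch $Y>0$. An upper limit on a positive tilt therefore does not constrain $N$-Naturalness.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}\hline
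Sector & $N_{\rm CFT}=120\,c$ & $120\,a$ & $120(c-a)$\\ \hline
Conformally coupled scalar & 1 & $1/3$ & $2/3$\\
Dirac fermion & 6 & $11/3$ & $7/3$\\
Gauge boson & 12 & $62/3$ & $-26/3$\\
$\mathcal N=4$ vector multiplet & 30 & 30 & 0\\
Standard Model & 292 & $1012/3$ & $-136/3$\\ \hline
\end{tabular}
\caption{Positive entries in the last column blueshift the tilt relative to $-r/8$. The Standard Model is counted as 4 scalars, 48 Weyl fermions and 12 gauge bosons.}
\label{tab}
\end{table}

For a general unitary CFT, the conformal collider bounds $1/3\le a/c\le31/18$ \cite{HM,HLMPR} and equation \eqref{eq:ratio} imply
\beq
-\frac{13}9\,\frac cY\le1+\frac{8n_t}r\le\frac43\,\frac cY .
\label{eq:collider}
\eeq
Free vectors saturate the lower limit and free scalars the upper one.

It remains to ask how large $c/Y$ can be. Resummed graviton propagators are known to develop ghost poles \cite{Tomboulis,CHL}, and in dS these have been mapped in \cite{HHR,GKNN}. We can use them to limit the tilt without knowing the $R^2$ and $W^2$ couplings. A zero of $F_2$ or $F_0$ is an extra pole of the propagator, with squared mass $-zH^2$. Suppose there is none with $|z|<L\equiv\Lambda^2/H^2$, where $L>4$.

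In the scalar channel $F_0=Y+f_0z$, so our hypothesis gives $|f_0|\le Y/L$. Hence
\beq
0<F_*\le Y\left(1+\frac4L\right).
\label{eq:upper}
\eeq

In the tensor channel we first bound $w'$. The function $\tanh(\pi\sqrt{s-9/4})$ is the cumulative distribution of a probability measure on $s$, whose mean is
\beq
\frac94+\int_0^\infty 2u\,(1-\tanh\pi u)\,du=\frac73 .
\eeq
Integration by parts and Jensen's inequality then give, for real $z>-9/4$,
\beq
w'(z)=\int\frac{d\lambda_2(s)}{(s+z)^2}\ge\frac c{z+7/3}.
\label{eq:jensen}
\eeq

Now put $\tau=z+2$. The zeros of $F_2$ are the fixed points of $\Theta(\tau)=-F_*/w(\tau-2)$. Since $\lambda_2$ and $F_*$ are positive, $\Theta$ maps the upper half-plane to itself. By the Denjoy-Wolff theorem \cite{Shapiro}, such a map has an interior fixed point, or has a real fixed point with angular derivative at most one, or satisfies $\lim_{u\to\infty}\Theta(iu)/iu\ge1$. The last case is excluded because $|w|\to\infty$.

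Call the fixed point $\tau_0$. If it is interior, the imaginary part of $F_*/\tau_0+w=0$ gives equality in
\beq
F_*\ge|\tau_0|^2\int\frac{d\lambda_2(s)}{|s-2+\tau_0|^2}.
\eeq
If it is real, it cannot lie inside the cut, where ${\rm Im}\,w\neq0$, and the inequality is the statement $\Theta'(\tau_0)\le1$. In both cases our hypothesis gives $|\tau_0|\ge L-2$. Using $|s-2+\tau_0|\le s-2+|\tau_0|$ and equation \eqref{eq:jensen},
\beq
F_*\ge\frac{c\,|\tau_0|^2}{|\tau_0|+1/3}\ge c\left(|\tau_0|-\frac13\right)\ge c\left(L-\frac73\right).
\eeq
Together with equations \eqref{eq:collider} and \eqref{eq:upper}, this yields
\beq
-\frac{13}9B\le1+\frac{8n_t}r\le\frac43B,\qquad B=\frac{L+4}{L\,(L-7/3)}.
\label{eq:bound}
\eeq

The bound holds for every unitary CFT, whatever its size. For $\Lambda=10H$ it limits the hidden-sector shift of the consistency relation to $1.6\%$. For $\Lambda=2.2H$ it gives $B<0.73$, and so
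\beq
-0.26\,r<n_t<0 .
\eeq
With $r<0.036$ \cite{BK}, this means $|n_t|<0.01$. A CFT can produce a positive tilt, and in particular the benchmark $n_t=0.2$ of \cite{BHT}, only if the dressed propagator has an extra pole lighter than $2.2H$.

\section{Discussion \label{sec:disc}}

A hidden sector changes both the normalization of the graviton and the response of the expansion rate to the inflaton energy. The consistency relation compares these two effects. The gravitational counterterms cancel in the comparison, leaving the single function $c(H)-a(H)$. For a CFT the shift is still independent of all details beyond the central charges, but its sign depends on the theory.

Our results are at leading order in slow roll. A shift at the percent level is comparable to the ordinary second-order terms in the consistency relation, which would have to be included in a fit to data. We have also excluded direct couplings of the inflaton to the hidden sector or to curvature. An inflaton-dependent $W^2$ coefficient shifts $n_t$ as well \cite{BLP}, and a measurement at one scale would not separate the two effects.

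The bound \eqref{eq:bound} applies only at fixed points. Away from them, $c(H)$ and $a(H)$ involve derivatives of the spectral measures with respect to $H$, which positivity does not obviously control. We have not shown that either function is monotonic, and the massive examples show that their difference can change sign along a flow. Related functions have been studied in two-dimensional dS \cite{Loparco}. A version of the collider bounds that holds along a flow would be the natural next step toward limiting the tilt for all hidden sectors.

\appendix
\section{Massive Loop Corrections \label{app}}

Since $Z=F_2(0)$, we can avoid in-in time integrals and compute the response to a constant shear. Take $\gamma_{ij}=2t\,\sigma_{ij}$, with $\sigma_{ij}$ constant, diagonal and traceless. Then $\hat z\gamma_{ij}=6\sigma_{ij}/H$ and $\hat z^2\gamma_{ij}=0$. With $\delta Z=Z-S_0$, equation \eqref{eq:Fdef} gives
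\beq
\delta\langle T^i{}_j\rangle=-\frac{3H^3}{8\pi^2}\,\delta Z\,\sigma_{ij},
\label{eq:kubo}
\eeq
and equation \eqref{eq:key} becomes
\beq
c(H)-a(H)=\frac14H^2\frac{\partial(2\delta Z)}{\partial H^2}-\frac{4\pi^2}{3H^2}\frac{d\rho}{dH^2}.
\label{eq:recipe}
\eeq

We regulate in $d=3+\delta$ spatial dimensions and evaluate the stress tensor at $t=0$. To first order in the shear, the physical momentum of a mode has magnitude
\beq
p=k\,e^{-ht},\qquad h=H+\sigma_{ij}\hat k_i\hat k_j .
\eeq
Each mode thus redshifts as in dS, at a rate that depends on its direction. The angular average of $\hat k_i\hat k_j\,\sigma_{lm}\hat k_l\hat k_m$ is $2\sigma_{ij}/d(d+2)$. A mode sum weighted by $\hat k_i\hat k_j$, with isotropic value $\delta_{ij}Q(h)$, therefore changes by
\beq
\frac{2\sigma_{ij}}{d+2}\,\partial_hQ\big|_{h=H}.
\label{eq:angular}
\eeq

Below, $\doteq$ denotes equality up to a linear function of $y$ with $H$-independent coefficients. The $1/\delta$ poles in $\delta Z$ have this form, as do the finite terms from expanding $d$-dependent prefactors. In equation \eqref{eq:recipe} such terms leave only a multiple of $y$ undetermined, and we fix it by decoupling. For $m\gg H$ the effective action is a local derivative expansion, whose terms with up to four derivatives drop out of equation \eqref{eq:cadef}. Hence $c(H)-a(H)\to0$ as $y\to\infty$.

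\subsection{Scalar \label{app:scalar}}

The rescaled field $e^{dHt/2}\phi$ has squared frequency $k^2e^{-2ht}-\kappa^2$, where $\kappa^2=d^2H^2/4-m^2-\xi R$ is unchanged at first order in $\sigma$. Its modes are those of a dS space with Hubble rate $h$ and index $\nu=\kappa/h$. The standard coincidence limits \cite{BD,CR} are $\langle\phi^2\rangle=\Phi$ and $\langle\partial_i\phi\,\partial_j\phi\rangle=\delta_{ij}Q$, with
\beq
\Phi=\frac{h^{d-1}\,\Gamma(\frac{1-d}2)}{(4\pi)^{(d+1)/2}}\prod_\pm\frac{\Gamma(\frac d2\pm\nu)}{\Gamma(\frac12\pm\nu)},\qquad
Q=-\frac{d^2h^2/4-\kappa^2}{d+1}\,\Phi .
\eeq
The shear does not change $\langle\phi^2\rangle$ at first order, and $\delta G^i{}_j=dH\sigma_{ij}$. Hence
\beq
\delta\langle T^i{}_j\rangle=\sigma_{ij}\left[\frac2{d+2}\,\partial_hQ+\xi\,dH\,\Phi\right]_{h=H},
\label{eq:Tscalar}
\eeq
with the derivative taken at fixed $\kappa$.

Put $v=\frac14-\nu^2$ and $\mathcal L=\log(h^2/\mu^2)+\Psi(v)$. Near $d=3$, and up to polynomials in $h^2$ and $\kappa^2$, we have $16\pi^2\Phi=h^2v\mathcal L$ and $64\pi^2Q=-h^4v(v+2)\mathcal L$. At fixed $\kappa$, $h^2\partial v/\partial h^2=\frac14-v$. Writing $b=\xi-\frac16$, equation \eqref{eq:kubo} gives
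\beq
2\delta Z\doteq\left(\frac1{30}-bv\right)\mathcal L+\frac{J(v)}{15}.
\eeq
The renormalized energy density \cite{BD} is, apart from a constant proportional to $m^4$,
\beq
\frac{64\pi^2\rho}{H^4}=yv\,\mathcal L+\frac1{15}-72b^2+({\rm const})\,y .
\eeq

We now differentiate at fixed $m$ and $\xi$, so that $H^2\partial v/\partial H^2=-y$ and $H^2\partial\mathcal L/\partial H^2=1-y\Psi'$. The terms proportional to $\mathcal L$ cancel in equation \eqref{eq:recipe}. Using $v=y+12b$, we are left with
\beq
c(H)-a(H)=\left(\frac1{120}-\frac{v^2}{48}\right)(1-y\Psi')-\frac{yJ'}{60}+3b^2-\frac1{360}+({\rm const})\,y .
\eeq
Since $3b^2-v^2/48=-yv/48-by/4$, this is equation \eqref{eq:scalar} with $7/240$ replaced by an unknown constant $C_s$.

At large $v$,
\beq
\Psi'=\frac1v-\frac2{3v^2}+\frac2{15v^3}+\frac8{105v^4}+\dots,\qquad J'=\frac{11}{12}+\frac9{14v^2}+\dots,
\eeq
and the square bracket in equation \eqref{eq:scalar} becomes
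\beq
C_s-\frac7{240}-\frac1{180v}-\frac1{280v^2}+\dots
\eeq
Decoupling sets $C_s=7/240$. The next term then cancels the $1/180$ with no further freedom, which checks the algebra, and the remainder is the first line of equation \eqref{eq:limits}. The second line follows from $\Psi'=3/(v+2)^2+{\rm regular}$ near $v=-2$.

\subsection{Fermion \label{app:fermion}}

After rescaling the Dirac field by $e^{dHt/2}$, each mode has the Hamiltonian $P_A\Gamma_A$, where $P_A=(m,\mathbf p(t))$ and the Hermitian matrices $\Gamma_A$ obey $\{\Gamma_A,\Gamma_B\}=2\delta_{AB}$. Write the projector onto occupied states as $\frac12(1+V_A\Gamma_A-\frac i2\Sigma_{AB}\Gamma_A\Gamma_B)$, with $\Sigma$ antisymmetric. Then
\beq
\dot V_A=2\Sigma_{AB}P_B,\qquad \dot\Sigma_{AB}=-2(V_AP_B-V_BP_A),\qquad
\langle T_{ij}\rangle=2\int\frac{d^dp}{(2\pi)^d}\,p_{(i}V_{j)} .
\eeq

The shear changes the rate $h$, and it also rotates the direction $\mathbf e_\parallel$ of $\mathbf p$. We have $\dot{\mathbf e}_\parallel=\dot\theta\,\mathbf e_\perp$, where $\dot\theta\,\mathbf e_\perp$ is minus the part of $\sigma\hat{\mathbf k}$ transverse to $\hat{\mathbf k}$. In the rotating frame, and to first order, $n=(V_\parallel,\Sigma_{\parallel0},V_0)$ obeys
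\beq
\dot n_1=2mn_2,\qquad \dot n_2=-2mn_1+2pn_3,\qquad \dot n_3=-2pn_2 .
\label{eq:bloch}
\eeq
The induced components $q=(-\Sigma_{\perp0},V_\perp,\Sigma_{\perp\parallel})$ obey
\beq
\dot q_1=2mq_2+\dot\theta n_2,\qquad \dot q_2=-2mq_1+2pq_3-\dot\theta n_1,\qquad \dot q_3=-2pq_2 .
\eeq
These are the variation of equations \eqref{eq:bloch} under $m\to m+\dot\theta/2$. Both $q$ and $\partial_mn$ vanish in the far past, so $V_\perp=\frac12\dot\theta\,\partial_mn_2$.

The required integrals can be expressed through the bare dS energy density $\rho_b$. The pressure is $-\rho_b=\frac2d\int p\,n_1$, where $\int$ denotes $\int d^dp/(2\pi)^d$. The first of equations \eqref{eq:bloch}, with $\partial_t=-Hp\,\partial_p$, gives $\int p\,n_2=\frac{(d+1)H}{2m}\int p\,n_1$. The angular average of $\hat k_i\,\dot\theta e_{\perp j}$ is $-\sigma_{ij}/(d+2)$. Adding this transverse contribution to the longitudinal one from equation \eqref{eq:angular}, we find
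\beq
\delta\langle T^i{}_j\rangle=\frac{\sigma_{ij}}{d+2}\left[-2\,\partial_H\rho_b+\frac{d(d+1)}4H\,\partial_m\!\left(\frac{\rho_b}m\right)\right].
\eeq
The coincident Dirac propagator \cite{CR} gives
\beq
\rho_b=-\frac{4m^2H^{d-1}\,\Gamma(\frac{1-d}2)}{(d+1)(4\pi)^{(d+1)/2}}\left|\frac{\Gamma(\frac{d+1}2+i\sqrt y)}{\Gamma(1+i\sqrt y)}\right|^2 .
\eeq

Expand around $d=3$ and write $\mathcal L_F=\log(H^2/\mu^2)+\Psi_F(y)$, so that $H^2\partial\mathcal L_F/\partial H^2=X$. Again dropping a constant in $\rho$, we obtain
\begin{align}
2\delta Z&\doteq\left(\frac y3+\frac15\right)\mathcal L_F-\frac2{15}(y+1)(2y+3)X,\\
\frac{16\pi^2\rho}{H^4}&=-y(y+1)\mathcal L_F+\frac{11}{60}+({\rm const})\,y .
\end{align}
The $11/60$ is the anomaly supplied by the counterterms. Inserting these in equation \eqref{eq:recipe}, the logarithms cancel and we arrive at equation \eqref{eq:fermion}, up to a multiple of $y$.

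At large $y$,
\beq
X=\frac1{6y}+\frac1{30y^2}+\frac1{42y^3}+\dots,
\eeq
so the last two terms of equation \eqref{eq:fermion} sum to $\frac y{40}+\frac{11}{360}-\frac1{126y}+\dots$. Decoupling fixes the remaining term to be $-y/40$. As for the scalar, the constant then cancels automatically.

\end{document}
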